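\documentclass{webofc}
\usepackage[varg]{txfonts}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\newcommand{\cN}{{\mathcal N}}
\woctitle{Six-dimensional Husimi distribution}
\begin{document}
\title{Six-dimensional Husimi distribution and the occupation number of quarks in the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
We extend the QCD Husimi distribution to the full six-dimensional phase space. With the recoil of the nucleon included, we prove that it is an occupation probability, lying between 0 and 1 for every light-front Fock state, and that the upper bound is optimal. For sea quarks in the Color Glass Condensate we diagonalize the longitudinal density matrix exactly. The occupation number cannot exceed $1/\cosh^2\pi\nu$, where $\nu$ is the boost-invariant longitudinal position, and it equals half of this value in the black disk limit. The entropy per saturated quark is $\pi^2/8+\pi/2-\ln 2$.}
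\maketitle

\section{Introduction}

Nucleon tomography aims at a picture of partons in both position and momentum. Its basic object is the Wigner distribution $W(x,\vec b,\vec k)$ \cite{bjy,lp}, which contains the transverse-momentum-dependent distribution (TMD) and the impact parameter distribution as marginals, but which takes both signs. Hagiwara and Hatta \cite{hh} proposed to use instead the Husimi distribution \cite{husimi}
\beq
H(x,\vec b,\vec k)=\frac{1}{\pi^2B^2\kappa^2}\int d^2b'd^2q\; e^{-(\vec b-\vec b')^2/B^2-(\vec k-\vec q)^2/\kappa^2}\,W(x,\vec b',\vec q) \label{H5}
\eeq
with $B\kappa=1$. (Arrows denote transverse vectors.) They found it to be positive in a one-loop example. Positivity was later observed in the Color Glass Condensate (CGC) \cite{hhu} and in a spectator model \cite{spec}, and it was adopted as a working hypothesis in order to define an entropy \cite{hhxy}.

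Even a positive $H$ does not tell us how full phase space is, because the longitudinal position is missing. A six-dimensional Wigner distribution has been built from the skewness dependence of generalized TMDs (GTMDs) \cite{hlm}, but it has negative regions. For saturated sea quarks, Mueller \cite{mueller03} estimated an occupation number of $1/\pi$ from the uncertainty principle, and stressed that this value is only rough.

In this paper we obtain two results. First, we construct a six-dimensional Husimi distribution from the GTMD, and prove that it is positive and obeys the Pauli principle with an optimal constant, Eq.~(\ref{main}). The distribution (\ref{H5}) is recovered as a marginal. Second, we compute the new distribution for an arbitrary shock wave by finding the quark density matrix in closed form, Eq.~(\ref{gamma}). This gives a target-independent upper bound on the small-$x$ quark distribution, and it determines the quantum state and the entropy of saturated quarks.

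\section{Husimi distribution and occupation numbers in quantum mechanics}
\label{qm}

Let $a(f)$ annihilate a fermion in a normalized wave packet $f$. The one-body density matrix $\gamma$ is defined by $\langle f|\gamma|f\rangle=\langle a^\dagger(f)a(f)\rangle$. Since $\{a(f),a^\dagger(f)\}=1$, we have $0\le\gamma\le1$. For Gaussian $f$ this expectation value is the Husimi distribution, which is therefore the probability that a cell of phase space is occupied.

On the light front the momentum $p=p^+$ of a particle is positive, so we take Gaussians in $u=\ln p$,
\beq
g_w(u,\nu)=(\pi w^2)^{-1/4}e^{-u^2/2w^2-i\nu u}\,. \label{g}
\eeq
The conjugate variable $\nu=-p^+z^-$ is the longitudinal position in units of the wavelength. It is boost invariant, like the variable of Ref.~\cite{mb}.

The following example will be needed in Section~\ref{cgc}. Consider a multiplet of chiral fermions $\psi(z)=\int\frac{dp}{\sqrt{2\pi}}e^{-ipz}a(p)$ in its vacuum, where the modes with $p<0$ are filled. The Mellin transforms
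\beq
a_\pm(\nu)=\int_0^\infty\frac{dp}{\sqrt{2\pi}}\,p^{-1/2+i\nu}a(\pm p) \label{mellin}
\eeq
are again canonical, with $a_+$ empty and $a_-$ filled. Multiplication by $\theta(z)$ has the kernel $\frac{i}{2\pi}(p-p'+i0)^{-1}$. Using
\beq
\int_0^\infty \frac{y^{-1/2+i\nu}dy}{y+1}=\frac{\pi}{\cosh\pi\nu}\,,\qquad
{\rm P}\!\int_0^\infty \frac{y^{-1/2+i\nu}dy}{y-1}=i\pi\tanh\pi\nu\,,
\eeq
we find that the positive-momentum part of $\theta(z)\psi(z)$ is
\beq
\theta_\nu\, a_+(\nu)+\frac{i}{2\cosh\pi\nu}\,a_-(\nu)\,,\qquad \theta_\nu=\frac{1}{1+e^{2\pi\nu}}\,.
\eeq
Now let $\psi'$ be the field with modes $U_\nu a_\pm(\nu)$, where $U_\nu$ is unitary and acts on the internal indices. Join the two fields at the origin, $\chi=\theta(z)\psi+\theta(-z)\psi'$. The particles of $\chi$ are annihilated by
\beq
\tilde a(\nu)=\left[\theta_\nu+(1-\theta_\nu)U_\nu\right]a_+(\nu)+\frac{i(1-U_\nu)}{2\cosh\pi\nu}\,a_-(\nu)\,. \label{bog}
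\eeq
These operators are canonical because $\theta_\nu(1-\theta_\nu)=1/(4\cosh^2\pi\nu)$. Only the second term contributes to $\langle\tilde a_j^\dagger(\nu')\tilde a_i(\nu)\rangle=\delta(\nu-\nu')(\gamma_\nu)_{ij}$, and so
\beq
\gamma_\nu=\frac{(1-U_\nu)(1-U_\nu)^\dagger}{4\cosh^2\pi\nu}\,. \label{toy}
\eeq
For $U_\nu=e^{i\phi}$ there are $\int\frac{d\nu}{2\pi}\gamma_\nu=\pi^{-2}\sin^2(\phi/2)$ particles per unit of $\ln p$. This is the familiar logarithmic pair creation by a voltage pulse in a quantum wire \cite{lll}.

\section{Six-dimensional Husimi distribution in QCD}
\label{qcd}

The quark GTMD \cite{mms} is
\beq
W(X,\xi,\vec q,\vec\Delta)=\int\frac{dz^-d^2z}{16\pi^3}\,e^{i(X\bar P^+z^--\vec q\cdot\vec z)}\langle P'|\bar\psi(-z/2)\gamma^+{\mathcal L}\psi(z/2)|P\rangle\,. \label{gtmd}
\eeq
Here $\bar P=(P+P')/2$ has no transverse component, $\Delta=P'-P$, $\xi=-\Delta^+/2\bar P^+$, and ${\mathcal L}$ is the staple-shaped Wilson line. The Wigner distribution in (\ref{H5}) is $\int\frac{d^2\Delta}{(2\pi)^2}e^{-i\vec\Delta\cdot\vec b}\,W(x,0,\vec q,\vec\Delta)$.

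We work in the usual framework of the overlap representation \cite{diehl}. The gauge is $A^+=0$, with the boundary condition that makes ${\mathcal L}=1$. The nucleon, in a fixed spin state, is a vector in light-front Fock space with normalizable boost-invariant wave functions and a finite mean number of quarks. Any number of Fock components is allowed. Our statements thus concern the regulated distribution, and we make no claim about soft-subtracted $\overline{\rm MS}$ distributions.

We define the six-dimensional Husimi distribution by
\beq
n(x,\nu,\vec b,\vec k)=\frac{1}{N_c}\int_{|\xi|<X<1}\frac{dX\,d\xi}{(1-\xi^2)\sqrt{X^2-\xi^2}}\int d^2q\,d^2\Delta\;L\,G\;W(X,\xi,\vec q,\vec\Delta)\,. \label{def}
\eeq
The longitudinal and transverse weights are
\beq
L&=&\frac{1}{\sqrt{\pi(w^2+v^2)}}\exp\left[i\nu\eta-\frac{\eta^2}{4w^2}-\frac{\eta_0^2}{4v^2}-\frac{\ln^2(\bar x/x)}{w^2+v^2}\right], \label{L}\\
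G&=&\frac{\cN s^2\ell^2}{\pi D}\exp\left[-i\vec\Delta\cdot\vec b-\frac{B^2\vec\Delta^2}{4}-(\ell^2+t^2)(\vec q-\vec k)^2+\frac{\vec J^{\,2}}{D}\right], \label{G}
\eeq
where
\beq
&&\eta=\ln\frac{X+\xi}{X-\xi}\,,\qquad \eta_0=\ln\frac{1+\xi}{1-\xi}\,,\qquad \bar x^2=\frac{X^2-\xi^2}{1-\xi^2}\,,\nonumber\\
&&B^2=\ell^2+s^2\,,\qquad D=s^2+\ell^2X^2+t^2(1-X)^2+B^2\xi^2\,,\nonumber\\
&&\vec J=\tfrac12B^2\xi\vec\Delta-\left[\ell^2X-t^2(1-X)\right](\vec q-\vec k)+i\xi\vec b\,,\qquad
\cN=1+\frac{t^2}{\ell^2}+\frac{t^2}{s^2}\,.
\eeq
The positive parameters $(w,\ell)$ and $(v,s)$ are the widths of the quark and nucleon wave packets. Our main case is $t=0$, for which $\cN=1$. Taking $t>0$ sharpens the resolution in $\vec k$.

We claim that, for every nucleon state and at every point of phase space,
\beq
0\le n(x,\nu,\vec b,\vec k)\le\cN\,. \label{main}
\eeq
For $t=0$, moreover, $n$ is the probability that a quark mode is occupied, averaged over helicity and color.

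To prove this, let $a_\alpha(p)$ annihilate a quark of the given flavor, with $\alpha=1,\dots,2N_c$ labeling helicity and color. We normalize $\{a_\alpha(p),a^\dagger_\beta(p')\}=\delta_{\alpha\beta}\,p^+\delta^3(p-p')$, and divide the covariant nucleon states in (\ref{gtmd}) by $\sqrt{16\pi^3}$, so that $\langle P'|P\rangle=P^+\delta^3(P-P')$. Inverting the mode expansion of $\psi$ gives
\beq
\sum_\alpha\langle P'|a^\dagger_\alpha(p')a_\alpha(p)|P\rangle=\sqrt{p^+p'^+}\,\delta^3(P'-p'-P+p)\,W(X,\xi,\vec q,\vec\Delta)\,, \label{aa}
\eeq
with $p^+=(X+\xi)\bar P^+$ and $p'^+=(X-\xi)\bar P^+$. By transverse boost invariance, (\ref{aa}) also holds when $\bar P$ has a transverse component $\vec\Pi$, provided that
\beq
\tfrac12(\vec p+\vec p\,')=\vec q+X\vec\Pi\,,\qquad \vec P'-\vec P=\vec\Delta-2\xi\vec\Pi\,. \label{boost}
\eeq
Introduce the packets
\beq
f(p)&=&g_w\Big(\ln\frac{p^+}{xP_0^+},\nu\Big)\,\frac{\ell}{\sqrt\pi}\,e^{-\ell^2(\vec p-\vec k)^2/2-i\vec p\cdot\vec b}\,,\nonumber\\
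\Phi(P)&=&g_v\Big(\ln\frac{P^+}{P_0^+},0\Big)\,\frac{s}{\sqrt\pi}\,e^{-s^2\vec P^2/2}\,, \label{packets}
\eeq
where $P_0^+$ is arbitrary. Both are normalized with the measure $d\mu(p)=dp^+d^2p/p^+$. Put $a_\alpha(f)=\int d\mu\,f^*a_\alpha$ and $|\Phi\rangle=\int d\mu\,\Phi(P)|P\rangle$. Let $R=\cN\exp[-t^2(\vec P_{\rm op}+\vec k)^2]$, where $\vec P_{\rm op}$ is the total transverse momentum operator. We show that
\beq
n=\frac{1}{2N_c}\sum_\alpha\langle\Phi|a_\alpha^\dagger(f)\,R\,a_\alpha(f)|\Phi\rangle\,. \label{op}
\eeq

Insert (\ref{aa}) on the right hand side. The four measures, together with the square root and the delta function, become
\beq
\frac{2\,dX\,d\xi}{(1-\xi^2)\sqrt{X^2-\xi^2}}\,\frac{d\bar P^+}{\bar P^+}\,d^2q\,d^2\Delta\,d^2\Pi\,.
\eeq
The GTMD is independent of $\bar P^+$ and $\vec\Pi$, so both integrals act only on the weight. With $y=\ln(\sqrt{P^+P'^+}/P_0^+)$, the longitudinal part of the weight is
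\beq
\frac{1}{\pi wv}\exp\left[i\nu\eta-\frac{\eta^2}{4w^2}-\frac{\eta_0^2}{4v^2}-\frac{(y+\ln(\bar x/x))^2}{w^2}-\frac{y^2}{v^2}\right].
\eeq
Its integral over $d\bar P^+/\bar P^+=dy$ is $L$. The operator $R$ acts on the spectators, whose transverse momentum is $(1-X)\vec\Pi-\vec q$. The transverse part of the weight is therefore
\beq
\frac{\cN s^2\ell^2}{\pi^2}\exp\Big[&\!\!-\!\!&s^2\vec\Pi^2-\tfrac14B^2(\vec\Delta-2\xi\vec\Pi)^2-i(\vec\Delta-2\xi\vec\Pi)\cdot\vec b\nonumber\\
&\!\!-\!\!&\ell^2(\vec q-\vec k+X\vec\Pi)^2-t^2\big(\vec q-\vec k-(1-X)\vec\Pi\big)^2\Big]\,.
\eeq
The $\vec\Pi$-dependent terms are $-D\vec\Pi^2+2\vec J\cdot\vec\Pi$, and the integral over $\vec\Pi$ gives $G$. This establishes (\ref{op}). Since $0\le R\le\cN$ and $0\le a_\alpha^\dagger(f)a_\alpha(f)\le1$, the bounds (\ref{main}) follow.

The use of a norm to constrain off-forward distributions goes back to the positivity bounds on generalized parton distributions \cite{pob}. The upper bound in (\ref{main}) is of a different kind. It comes from the anticommutator, and it limits the absolute size of the GTMD.

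Next we consider the marginals. The $\nu$-integral produces $\delta(\eta)=\frac X2\delta(\xi)$. At $\xi=0$ the coefficient of $-(\vec q-\vec k)^2$ in (\ref{G}) reduces to $1/\kappa^2=\cN s^2\ell^2/D$. Hence
\beq
\frac{2N_c}{(2\pi)^2}\int\frac{d\nu}{2\pi}\,n=\int_0^1dX\,\frac{e^{-\ln^2(X/x)/(w^2+v^2)}}{\sqrt{\pi(w^2+v^2)}}\,H(X,\vec b,\vec k)\,, \label{marg}
\eeq
where $H$ is given by (\ref{H5}) with these values of $B$ and $\kappa$. The right hand side tends to $xH(x,\vec b,\vec k)$ as $w,v\to0$. The parton distribution function and the canonical orbital angular momentum are moments of $H$ \cite{hh}, and so they are also moments of $n$. A natural choice of the nucleon packet is
\beq
s^2=x\ell^2\,,\qquad v^2=xw^2\,, \label{natural}
\eeq
for which $B^2\kappa^2=(1-x)^2+4x/\cN$ at $X=x$. The widths of Ref.~\cite{hh} correspond to $\cN=4/(2-x)$. The positivity conjectured there is thus the five-dimensional marginal of the lower bound in (\ref{main}). The occupation probability, $\cN=1$, has the slightly coarser resolution $B\kappa=1+x$.

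The bound $n\le1$ at $t=0$ is optimal. Adopt (\ref{natural}), set $\nu=0$ and $\vec b=\vec k=0$, and take any $x<1/2N_c$. Let $\Psi$ be the state in which all $2N_c$ modes $a_\alpha(f)$ are filled, together with one neutral spectator of fraction $x_0=1-2N_cx$. The spectator has a packet of the form (\ref{packets}) with $w^2\to v^2/x_0$ and $\ell^2\to s^2/x_0$. Write $p_i^+=P_0^+(x_i+v\zeta_i)$, where $x_i$ equals $x$ or $x_0$. As $v\to0$, the wave function tends to a multiple of
\beq
\exp\Big[-\sum_i\frac{\zeta_i^2+s^2\vec p_i^{\,2}}{2x_i}\Big]\,.
\eeq
We have $\sum_i\vec p_i^{\,2}/x_i=\vec P^2+\sum_i(\vec p_i-x_i\vec P)^2/x_i$, and the same identity holds for $\zeta_i$. The limit is therefore $\Phi$ times a function of the intrinsic variables, which we use as the nucleon wave function. Pointwise convergence of normalized functions implies convergence in norm, so $\|\Psi-|\Phi\rangle\|\to0$. The operator in (\ref{op}) is bounded and can be evaluated in $\Psi$. There the momentum $\vec K$ left after removing one quark has the distribution $\propto e^{-s^2\vec K^2/(1-x)}$, which gives
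\beq
n\to\frac{\cN}{1+t^2(1-x)/s^2}=\frac{\cN(1+x)}{2x+\cN(1-x)}\,. \label{sharp}
\eeq
This equals 1 for $t=0$ and exceeds 1 for every $t>0$. Recoil can thus push the distribution above unity as soon as the resolution is sharpened. A similar center-of-mass effect is known in nuclei \cite{ddf}. We do not claim that the constant $\cN$ is optimal for $t>0$.

Finally, positivity in six dimensions does require recoil terms such as those in (\ref{G}). Suppose that we kept the Gaussian of Ref.~\cite{hh} at $\xi\ne0$, replacing $G$ by $e^{-E_{12}-i\vec\Delta\cdot\vec b}$ with $E_{12}=\ell^2(\vec q-\vec k)^2+\ell^2\vec\Delta^2/4$. For a quark and a scalar spectator, $W$ is a positive continuous factor times $\varphi^*(x_2,\vec k_2)\varphi(x_1,\vec k_1)$, where $\varphi$ is the wave function and
\beq
x_{1,2}=\frac{X\pm\xi}{1\pm\xi}\,,\qquad \vec k_{1,2}=\vec q\mp\tfrac12(1-x_{1,2})\vec\Delta\,.
\eeq
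Then $n$ is a quadratic form in $\varphi$ with a continuous kernel $M_{12}$. Positivity for all $\varphi$ requires $|M_{12}|^2\le M_{11}M_{22}$. However,
\beq
E_{11}+E_{22}-2E_{12}=\ell^2(x_1-x_2)\,\vec\Delta\cdot\vec q+(\mbox{terms independent of }\vec q)
\eeq
is unbounded from above. Positivity therefore fails for every continuous longitudinal weight that is nonzero somewhere at $\xi\ne0$.

\section{Shock wave example}
\label{cgc}

We now compute $n$ at small $x$ and $t=0$. For $x\ll v\ll1$ and $x\ell\ll s\ll\ell$, the packet $\Phi$ localizes the target and recoil is negligible. We use the standard eikonal description of the CGC. Quarks propagate in a classical field $A^+\propto\delta(z^-)$ with Wilson line $V(\vec z)$, and the expectation value in $\Phi$ is an average $\langle\cdots\rangle$ over $V$. In this framework the quark TMD is well known \cite{mv,mueller99,mxy}, and the skewed GTMD has been written as a momentum-space integral \cite{ggs,shock,kss}. Here we find the underlying operator, configuration by configuration.

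Let $h=\vec\alpha\cdot\vec p+\beta m$ be the transverse Dirac Hamiltonian, and define the unitary operator
\beq
T_\nu=h\,|h|^{-1+2i\nu}\,,\qquad |h|=\sqrt{\vec p^{\,2}+m^2}\,.
\eeq
We take the staple to be future-pointing. The result is that, for every $V$, the quark density matrix is diagonal in $\nu$ and equal to
\beq
\gamma_\nu=\frac{[T_\nu,V]\,[T_\nu,V]^\dagger}{4\cosh^2\pi\nu}=\frac{2-U_\nu-U_\nu^\dagger}{4\cosh^2\pi\nu}\,,\qquad U_\nu=V\,T_\nu V^\dagger T_\nu^\dagger\,. \label{gamma}
\eeq
This operator acts on transverse position, color, and the two components of $\psi_+$, where $\psi_\pm=\frac12(1\pm\alpha_3)\psi$.

To derive (\ref{gamma}), write the Dirac equation as
\beq
\sqrt2\,i\partial_+\psi_+=h\psi_-\,,\qquad \sqrt2\,iD_-\psi_-=h\psi_+\,.
\eeq
On either side of the shock wave the solution is free,
\beq
2^{1/4}\psi_-=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{-i\omega z^+-ih^2z^-/2\omega}\,c(\omega)\,,
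\eeq
and across it $c^{\rm out}(\omega)=Vc^{\rm in}(\omega)$. The canonical operators $c^{\rm in}$ are in the vacuum, with the modes $\omega<0$ filled. Since $V$ is unitary and does not change $\omega$, the same is true of $c^{\rm out}$.

The GTMD involves $\psi_+=h\psi_-/(\sqrt2\,\omega)$ at $z^+=0$. For each transverse momentum we change variables to $p=h^2/2\omega$, which has the same sign as $\omega$. This gives
\beq
2^{1/4}\psi_+=\int\frac{dp}{\sqrt{2\pi}}\,e^{-ipz^-}a(p)\,,\qquad a(p)=\frac{h}{\sqrt2\,p}\;c\Big(\frac{h^2}{2p}\Big)\,.
\eeq
The same change of variables in the Mellin transform (\ref{mellin}) yields
\beq
a_\pm(\nu)=\pm2^{-i\nu}\,T_\nu\,c_\pm(\nu)\,,\qquad c_\pm(\nu)=\int_0^\infty\frac{d\omega}{\sqrt{2\pi}}\,\omega^{-1/2-i\nu}c(\pm\omega)\,. \label{ac}
\eeq
Thus $a^{\rm out}$ is a chiral multiplet in its vacuum, as in Section~\ref{qm}.

The Wilson line from $z^-$ to $+\infty$ equals 1 for $z^->0$ and $V$ for $z^-<0$. The field entering (\ref{gtmd}) is therefore $\theta(z^-)\psi_+^{\rm out}+\theta(-z^-)V\psi_+^{\rm in}$. From (\ref{ac}) and $c^{\rm in}=V^\dagger c^{\rm out}$,
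\beq
Va^{\rm in}_\pm(\nu)=VT_\nu V^\dagger T_\nu^\dagger\,a^{\rm out}_\pm(\nu)\,.
\eeq
This is precisely the situation of Eq.~(\ref{toy}). Together with $1-U_\nu=[T_\nu,V]V^\dagger T_\nu^\dagger$, it proves (\ref{gamma}). By (\ref{bog}), all multi-quark correlators at fixed $V$ follow from $\gamma_\nu$ through Wick's theorem.

Denote the transverse part of the packet $f$ by $|\vec b,\vec k,\alpha\rangle$. The Husimi distribution is
\beq
n=\frac{w}{\sqrt\pi}\int d\nu'\,e^{-w^2(\nu-\nu')^2}\,\frac{1}{2N_c}\sum_\alpha\Big\langle\langle\vec b,\vec k,\alpha|\gamma_{\nu'}|\vec b,\vec k,\alpha\rangle\Big\rangle\,, \label{ncgc}
\eeq
and it depends on $x$ only through the distribution of $V$. Because $U_\nu$ is unitary,
\beq
0\le\gamma_\nu\le\frac{1}{\cosh^2\pi\nu}\,. \label{cosh}
\eeq
Inserting this into (\ref{marg}) and using $\int\frac{d\nu}{2\pi}\cosh^{-2}\pi\nu=1/\pi^2$, we obtain for the five-dimensional quark distribution of Ref.~\cite{hh}
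\beq
0\le xH(x,\vec b,\vec k)\le\frac{N_c}{2\pi^4}\,. \label{ceiling}
\eeq
These bounds hold for any target profile, quark mass and width $\ell$. They also survive any small-$x$ evolution that only changes the probability distribution of $V$.

The upper bound in (\ref{cosh}) is optimal. Take $m=0$, $\vec k\neq0$ and $V=\exp[2i\vec k\cdot\vec z\,{\rm diag}(1,-1,0,\dots)]$. For the first color, $V^\dagger$ turns $\vec k$ into $-\vec k$, which reverses the sign of $T_\nu$. On this mode $U_\nu=-1$ for all $\nu$.

For a homogeneous target, let $F$ be the Fourier transform of the dipole $S$-matrix,
\beq
S(\vec z-\vec z\,')=\frac{1}{N_c}\big\langle{\rm tr}\,V(\vec z)V^\dagger(\vec z\,')\big\rangle=\int d^2l\,e^{i\vec l\cdot(\vec z-\vec z\,')}F(\vec l)\,.
\eeq
The color average of $VT_\nu V^\dagger$ is then multiplication by $\int d^2l\,F(\vec k-\vec l)T_\nu(\vec l)$ in momentum space. Taking the spin trace and letting $\ell,w\to\infty$, we get
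\beq
n(\nu,\vec k)=\frac{1}{2\cosh^2\pi\nu}\left[1-\int d^2l\,F(\vec k-\vec l)\,\frac{\vec k\cdot\vec l+m^2}{k_ml_m}\cos\Big(\nu\ln\frac{l_m^2}{k_m^2}\Big)\right], \label{hom}
\eeq
where $k_m^2=\vec k^2+m^2$ and $l_m^2=\vec l^{\,2}+m^2$. As a check, we integrate over $\nu$ at $m=0$, using $\int d\nu\,\cos(\nu y)/\cosh^2\pi\nu=y/(\pi\sinh\frac y2)$. The outcome is
\beq
\frac{2N_c}{(2\pi)^2}\int\frac{d\nu}{2\pi}\,n=\frac{N_c}{4\pi^4}\int d^2l\,F(\vec k-\vec l)\left[1-\frac{\vec k\cdot\vec l}{k^2-l^2}\ln\frac{k^2}{l^2}\right],
\eeq
which is the known sea quark TMD per unit area, including its normalization (see Eq.~(29) of Ref.~\cite{hhxy}).

For $S=e^{-r^2Q_s^2/4}$ \cite{gbw} and $m=0$, the angular integral in (\ref{hom}) gives the Bessel function $I_1(2kl/Q_s^2)$. Integrating its series term by term and applying Kummer's transformation, we find
\beq
n=\frac{1-{\rm Re}\left[\tau^{1/2-i\nu}\,\Gamma(\frac32+i\nu)\,{}_1F_1(\frac12-i\nu;2;-\tau)\right]}{2\cosh^2\pi\nu}\,,\qquad\tau=\frac{k^2}{Q_s^2}\,.
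\eeq
This behaves as $(\frac14+\nu^2)/(2\tau\cosh^2\pi\nu)$ at large $\tau$, and it tends to $1/(2\cosh^2\pi\nu)$ as $\tau\to0$.

The limit at small momentum is universal, and it holds for typical individual configurations. Let $m=0$. Assume that the ensemble is invariant under global color rotations and translations, and that it is ergodic under translations. Then $\langle V\rangle=V_0$ is a multiple of the identity, and $F=|V_0|^2\delta^2(\vec l)+F_c$. Assume further that $F_c$ is an even, integrable function, so that $|V_0|^2=S(\infty)$. For any two transverse wave functions $f$ and $f'$, put $f_\lambda(\vec z)=f(\vec z/\lambda)/\lambda$, and likewise for $f'$. We claim that
\beq
\langle f_\lambda|\gamma_\nu|f'_\lambda\rangle\;\longrightarrow\;\frac{1-S(\infty)}{2\cosh^2\pi\nu}\,\langle f|f'\rangle\qquad(\lambda\to\infty) \label{limit}
\eeq
in mean square over the ensemble.

For the proof we use the spectral representation of a stationary random field,
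\beq
V^\dagger(\vec z)=V_0^*+\int e^{i\vec l\cdot\vec z}dZ(\vec l)\,,
\eeq
whose increments are centered and orthogonal, with $\langle dZ^\dagger dZ\rangle=F_c(\vec l)\,d^2l$. Define the stationary field $\Theta(\vec z)=\int T_\nu(\vec l)e^{i\vec l\cdot\vec z}dZ(\vec l)$, and let $\varphi=T_\nu^\dagger f'$. Since $T_\nu$ is homogeneous, $T_\nu^\dagger f'_\lambda=\lambda^{2i\nu}\varphi_\lambda$. Hence
\beq
T_\nu V^\dagger T_\nu^\dagger f'_\lambda=V_0^*f'_\lambda+\lambda^{2i\nu}\left(\Theta\varphi_\lambda+r_\lambda\right),
\eeq
with a remainder that satisfies
\beq
\big\langle\|r_\lambda\|^2\big\rangle=\int d^2l\,F_c(\vec l)\int d^2k\,\left|\left[T_\nu(\vec l+\vec k/\lambda)-T_\nu(\vec l)\right]\hat\varphi(\vec k)\right|^2.
\eeq
Here $\hat\varphi$ is the unitary Fourier transform of $\varphi$. The remainder tends to zero by dominated convergence, because $T_\nu(\vec l)$ is bounded and is continuous for $\vec l\ne0$. As $V$ is unitary, it follows that
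\beq
\langle f_\lambda|U_\nu|f'_\lambda\rangle=V_0^*\int d^2z\,f^\dagger(\vec z)V(\lambda\vec z)f'(\vec z)+\lambda^{2i\nu}\int d^2z\,f^\dagger(\vec z)\,(V\Theta)(\lambda\vec z)\,\varphi(\vec z)+o(1)\,.
\eeq
The fields $V$ and $V\Theta$ are stationary with finite variance, and they are averaged here against fixed integrable weights over a region of growing size. By the mean ergodic theorem, they can be replaced by their means. These are $V_0$ and
\beq
\langle V\Theta\rangle=\int d^2l\,F_c(\vec l)\,T_\nu(\vec l)=0\,,
\eeq
where the last integral vanishes because $T_\nu$ is odd and $F_c$ is even. Thus $\langle f_\lambda|U_\nu|f'_\lambda\rangle\to S(\infty)\langle f|f'\rangle$, and (\ref{limit}) follows from (\ref{gamma}).

The bound (\ref{cosh}) allows us to integrate (\ref{limit}) against any normalizable longitudinal packets. By Wick's theorem, all correlators of any finite set of soft quark modes then converge. For a black disk, $S(\infty)=0$, the limit is the Gaussian (quasi-free) state with occupation number
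\beq
n_{\rm sat}(\nu)=\frac{1}{2\cosh^2\pi\nu}\,. \label{sat}
\eeq
The limit is the same for all such ensembles, and it is unchanged by averaging over $V$.

\section{Discussions}

We close with two consequences for the questions raised in Ref.~\cite{hh}.

\subsection{Entropy}

A Wehrl entropy \cite{wehrl} of the nucleon was proposed in Refs.~\cite{hh,hhxy}. The bounds $0\le n\le1$ allow us to use its fermionic form. For $t=0$ and fixed widths, define
\beq
S_H=2N_c\int\frac{dx}{x}\frac{d\nu\,d^2b\,d^2k}{(2\pi)^3}\,\sigma(n)\,,\qquad\sigma(n)=-n\ln n-(1-n)\ln(1-n)\,,
\eeq
where the label $x$ runs over $(0,\infty)$. Let $S_q$ be the entanglement entropy between the quarks of the given flavor and all other partons in the state $|\Phi\rangle$. Then
\beq
S_q\le{\rm tr}\,\sigma(\gamma)\le S_H\,. \label{ent}
\eeq
For the first inequality, note that $S_q$ is at most the Shannon entropy of the occupation numbers of the eigenmodes of $\gamma$, which is subadditive. (See Ref.~\cite{bop} for related bounds in terms of the one-parton density matrix.) The second is the Berezin--Lieb inequality \cite{bl}. The packets $f$ resolve the identity with the above measure, and concavity gives $\langle f|\sigma(\gamma)|f\rangle\le\sigma(\langle f|\gamma|f\rangle)$. Concavity also allows the average over $\alpha$ to be taken inside $\sigma$. The GTMD therefore determines an upper bound on a true entanglement entropy.

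In the saturated state (\ref{sat}) the entropy can be computed exactly. For a Gaussian state the first inequality in (\ref{ent}) is an equality. In each transverse mode, $\gamma$ is a convolution in $\ln p^+$ with the smooth, exponentially decaying symbol $n_{\rm sat}$. By Szeg\H{o}'s theorem for such operators \cite{lss}, the entropy of a long rapidity interval, divided by its length, tends to $\int\frac{d\nu}{2\pi}\sigma(n_{\rm sat})$. This is also the limit of the density of $S_H$ as $w\to\infty$, so (\ref{ent}) is asymptotically saturated.

With $y=2\pi\nu$ we have $n_{\rm sat}=1/(1+\cosh y)$ and $\int dy\,n_{\rm sat}=2$, while
\beq
\int dy\,\sigma(n_{\rm sat})=\int dy\,\ln\Big(1+\frac{1}{\cosh y}\Big)+\int dy\,\frac{\ln\cosh y}{1+\cosh y}=\frac{\pi^2}{4}+(\pi-2\ln2)\,.
\eeq
The first integral follows from $\int dy/(\cosh y+c)=2\arccos c/\sqrt{1-c^2}$ by integrating over $0<c<1$. The substitution $r=\tanh(y/2)$ turns the second into $\int_{-1}^1dr\,\ln\frac{1+r^2}{1-r^2}$. The entropy per saturated quark is therefore
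\beq
\frac{dS_q}{dN_q}=\frac{\pi^2}{8}+\frac\pi2-\ln2\approx2.11\,,
\eeq
independently of $\alpha_s$, $N_c$ and the model of the target.

\subsection{Relation to quark saturation}

Integrating (\ref{sat}) over $\nu$ reproduces the saturation value $xH=N_c/4\pi^4$ of Ref.~\cite{mueller99}, which is exactly half of the bound (\ref{ceiling}). The estimate $1/\pi$ of Ref.~\cite{mueller03} is the integral $\int d\nu\,n_{\rm sat}$. It results from placing all quarks in a unit interval of $\nu$. The actual occupation number is $1/2$ at the position of the shock wave, and it decays as $2e^{-2\pi|\nu|}$ away from it.

Mueller also argued that the Pauli principle is not the cause of quark saturation. Equation (\ref{gamma}) makes the relation between the two precise. The Pauli limit is reached only at $\nu=0$, and only by a coherent reversal of phase, $U_\nu=-1$. A black disk instead randomizes this phase, so that the soft matrix elements of $U_\nu$ vanish and the factor $2-U_\nu-U_\nu^\dagger$ equals 2 rather than 4. Saturation thus fills exactly half of the occupation that the unitarity of the Wilson lines allows.

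\end{document}
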